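\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\f}{\mathcal F}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\toop}{\stackrel{\PP}{\longrightarrow}}
\newcommand{\schw}{\stackrel{d}{\longrightarrow}}
\newcommand{\eqschw}{\stackrel{d}{=}}
\newcommand{\stab}{\stackrel{d_{st}}{\longrightarrow}}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{ex}[prop]{Example}
\newtheorem{theo}[prop]{Theorem}

\begin{document}

\title{A short proof of the limit theorem for general functionals of Brownian local times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Campese, Lengert and Podolskij \cite{CLP23} proved a law of large numbers and a stable
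central limit theorem for integrated functions of the spatial increments of Brownian local
time, following work on power functions in \cite{C17,CLMR10,HN09,HN10,MR08,R11,R11b}.
Their proof combines Perkins' semimartingale decomposition with a blocking scheme, a
truncation of small local times and infill limit theory for semimartingales. We give a short
proof under the same assumptions. It also starts from Perkins' decomposition, but replaces
the remaining steps by an orthogonality inequality, an algebraic identity for the square
root of the local time, and It\^o's formula. The only limit theorem we quote is the
classical one for $1$-dependent stationary sequences.
\end{abstract}

\section{Introduction}

The spatial increments of Brownian local time enter the Hamiltonian of a polymer model
\cite{CLMR10}, and their fluctuations have been studied by several methods. Let
$(W_t)_{t\in[0,1]}$ be a standard Brownian motion on $(\Omega,\f,\PP)$. Its local time
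$(L^x)_{x\in\R}$ is the continuous density of the occupation measure
$A\mapsto\int_0^1 1_A(W_s)\,ds$. For a function $f$ with $f(0)=0$ we study, as $h\to0$,
\begin{equation}
V(f)^h:=\int_\R f\left(h^{-1/2}(L^{x+h}-L^x)\right)dx .
\end{equation}
Power functions were treated first. Their first-order behaviour is described in \cite{MR08},
and their fluctuations are as follows.

\begin{theo}\label{powers}
Let $Z$ be a standard normal variable independent of $L$. The convergence
\[
h^{-(q+1)/2}\left(\int_\R(L^{x+h}-L^x)^q\,dx+R_{q,h}\right)
\schw\left(\frac{2^{2q+1}q!}{q+1}\int_\R(L^x)^q\,dx\right)^{1/2}Z
\]
holds in the following cases.
\begin{itemize}
\item[(i)] Chen et al.\ \cite{CLMR10}, Hu and Nualart \cite{HN09}, Rosen \cite{R11b}:
$q=2$ and $R_{2,h}=-4h$.
\item[(ii)] Rosen \cite{R11}, Hu and Nualart \cite{HN10}: $q=3$ and $R_{3,h}=0$.
\item[(iii)] Campese \cite{C17}: any integer $q\geq2$ and
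\[
R_{q,h}=\sum_{k=1}^{\lfloor q/2\rfloor}\frac{(-1)^kq!}{2^kk!(q-2k)!}
\int_\R(L^{x+h}-L^x)^{q-2k}\left(4\int_x^{x+h}L^u\,du\right)^kdx .
\]
\end{itemize}
\end{theo}

\noindent The proofs of (i) and (ii) use moments, Malliavin calculus or stochastic calculus in
the time variable. Campese worked in the space variable instead, in which $L$ is a
semimartingale by a theorem of Perkins \cite{P82}. From the same starting point, Campese,
Lengert and Podolskij obtained the following result for general $f$, with a centring that does
not depend on $h$. Here $N$ is a standard normal variable and $B$ a standard Brownian motion.

\begin{theo}[{\cite[Theorem 1.2]{CLP23}}]\label{main}
Let $f\in C(\R)$ have polynomial growth and $f(0)=0$. Put $\rho_u(f):=\E[f(uN)]$ and
$\si_x:=2\sqrt{L^x}$. Then, as $h\to0$,
\begin{equation}\label{LLN}
V(f)^h\toop V(f):=\int_\R\rho_{\si_x}(f)\,dx .
\end{equation}
If in addition $f\in C^1(\R)$ and $f'$ has polynomial growth, then
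\begin{equation}\label{CLT}
U(f)^h:=h^{-1/2}\left(V(f)^h-V(f)\right)\stab
\int_\R\sqrt{v_{\si_x}^2-\si_x^2\rho_{\si_x}^2(f')}\;dW'_x ,
\end{equation}
where $W'$ is a Brownian motion independent of $\f$, defined on an extension of the
probability space, and
\[
v_u^2:=2\int_0^1\mathrm{cov}\big(f(uB_1),f(u(B_{s+1}-B_s))\big)\,ds .
\]
\end{theo}

\noindent The proof in \cite{CLP23}, the only one we know of, passes through a functional
limit theorem. It cuts the line into big and small blocks, freezes $\si$ on each block, and
checks the conditions of Jacod's theorem \cite[Theorem IX.7.28]{JS03}. Since the square root is
singular at zero, the error terms are split according to whether the local time exceeds a
threshold $h^r$. The limit contains a bias, which is shown to vanish first for $f\in C^3(\R)$
and then, by approximation, for $f\in C^1(\R)$.

We prove Theorem \ref{main} directly; the functional theorem is neither used nor reproved.
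Three observations shorten the argument. First, centred functions of Brownian increments over
disjoint intervals are orthogonal, even when they have adapted coefficients. The resulting
$L^2$ bound is uniform in $h$ and requires no regularity of the coefficients. It reduces the
stable limit theorem to the central limit theorem for $1$-dependent sequences. Second,
multiplication by $\si_u+\si_x$ removes the square root from the increment $\si_u-\si_x$.
This costs a factor $1/\si_x$, which has a moment of order $3/2$ on $\{L^x>0\}$, so
H\"older's inequality replaces the thresholds. Third, the bias can be computed by
differentiating the Gaussian density rather than $f$, so no smoothing of $f$ is needed.

Several ideas come from earlier work. The use of Perkins' theorem is due to \cite{C17}. From
\cite{CLP23} we take the comparison with Brownian increments, the cancellation of the bias by
It\^o's formula, and the use of the fact that a positive local time is rarely small. Our
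second-order expansion has the form of Milstein's scheme \cite{M74}; such expansions are
standard in high-frequency statistics, see \cite{KP08}. Limit theorems for integrals of small
Brownian increments go back to Wschebor \cite{W92} and Berzin-Joseph and Le\'on \cite{BL97},
and to Perera and Wschebor \cite{PW98} for semimartingales. Theorem \ref{brown} below is a
result of this kind.

Section \ref{sec2} states the ingredients of the proof and shows that the bias cancels.
Section \ref{sec3} proves the remaining ingredients and then Theorem \ref{main}.

\subsection*{Notation}
Throughout, $0<h\leq1$, and integrals without limits are taken over $\R$. Constants $C,C_p$
may depend on $f$, but not on $h$ or on the space variables. We write $\|\cdot\|_p$ for the
norm of $L^p(\PP)$, $\gamma$ for the law of $N$, $\gamma(g):=\E[g(N)]$, and $\id$ for the
function $z\mapsto z$. Polynomial growth of $g$ means $|g(y)|\leq C(1+|y|^p)$ for some $p$.

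Let $\Sigma\geq0$ be $\f$-measurable and let $Z$ be a standard normal variable independent of
$\f$. The stable convergence $X_h\stab\sqrt\Sigma\,Z$ is equivalent to
\[
\E\big[Fe^{i\lambda X_h}\big]\to\E\big[Fe^{-\lambda^2\Sigma/2}\big]
\quad\text{for all $\lambda\in\R$ and all bounded $\f$-measurable $F$.}
\]
Given $\f$, the limit in \eqref{CLT} has the law of $\sqrt\Sigma\,Z$ with
$\Sigma=\int(v_{\si_x}^2-\si_x^2\rho_{\si_x}^2(f'))\,dx$.

\section{Definitions and preliminary results}\label{sec2}

Apart from textbook facts (see \cite{RY99}), we use one result on local times. We quote it in
the form given in \cite[Theorem 2.3 of the arXiv version]{C17}.

\begin{theo}[Perkins \cite{P82}]
There is a right-continuous filtration $(\f_x)_{x\in\R}$ in which $(L^x)_{x\in\R}$ is a
continuous semimartingale with quadratic variation $4\int_{-\infty}^xL^u\,du$. Its finite
variation part has the form $\int_{-\infty}^xa_u\,du$, where
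\begin{equation}\label{drift}
\int\|a_x\|_p\,dx<\infty\qquad\text{for all }p\geq1 .
\end{equation}
\end{theo}

\noindent We choose $a$ predictable. After the usual enlargement of the filtered space, which
can only strengthen the assertion \eqref{CLT}, we have
\begin{equation}\label{sem}
L^y=L^x+\int_x^y\si_u\,dB_u+\int_x^ya_u\,du,\qquad x\leq y .
\end{equation}
Here $B$ is a two-sided Brownian motion such that $(B_{x+t}-B_x)_{t\geq0}$ is an
$(\f_{x+t})_{t\geq0}$-Brownian motion for every $x$. Suppressing the dependence on $h$, we put
\[
\Delta_x:=h^{-1/2}(L^{x+h}-L^x),\qquad \xi_x:=h^{-1/2}(B_{x+h}-B_x),\qquad
\chi_x:=1_{\{L^x>0\}} .
\]

The first ingredient concerns the variables $\xi_x$ and does not involve local time. For
$g\in L^2(\gamma)$ define
\[
c(g):=\E[Ng(N)],\qquad
\Gamma(g):=2\int_0^1\mathrm{cov}\big(g(B_1),g(B_{s+1}-B_s)\big)\,ds .
\]
Then $0\leq\Gamma(g)\leq2\gamma(g^2)$; the lower bound holds because $\Gamma(g)$ is the limit
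of $n^{-1}\mathrm{var}\int_0^ng(B_{s+1}-B_s)\,ds$. For $s\in[0,1]$, the standard normal
variables $B_1$ and $B_{s+1}-B_s$ have correlation $1-s$. Since $2\int_0^1(1-s)\,ds=1$, it
follows that
\begin{equation}\label{Gamma}
\Gamma(g+\beta\,\id)=\Gamma(g)+2\beta c(g)+\beta^2,\qquad\beta\in\R .
\end{equation}
Hence $\Gamma(g)-c(g)^2$ is non-negative, and it does not change when a linear function is
added to $g$.

A \emph{kernel} is a real function $\Phi_x(z)=\Phi(x,\omega,z)$ that is measurable for the
product of the predictable $\si$-field in $(x,\omega)$ and the Borel $\si$-field in $z$. It is
\emph{centred} if $\gamma(\Phi_x)=0$ for all $(x,\omega)$. Let $\LL^p$ be the space of kernels
with
\[
\|\Phi\|_{\LL^p}^p:=\E\int\gamma(|\Phi_x|^p)\,dx<\infty .
\]
For a centred $\Phi\in\LL^1\cap\LL^2$ we set
\[
S_h(\Phi):=h^{-1/2}\int\Phi_x(\xi_x)\,dx,\qquad
\Sigma(\Phi):=\int\big(\Gamma(\Phi_x)-c(\Phi_x)^2\big)\,dx .
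\]

\begin{theo}\label{brown}
As $h\to0$, the following statements hold.
\begin{itemize}
\item[(i)] If $\Phi\in\LL^1$, then $\int\Phi_x(\xi_x)\,dx\to\int\gamma(\Phi_x)\,dx$ in
$L^1(\PP)$.
\item[(ii)] If $\Phi\in\LL^1\cap\LL^2$ is centred, then
\[
T_h(\Phi):=S_h(\Phi)-\int c(\Phi_x)\,dB_x\stab\sqrt{\Sigma(\Phi)}\,Z .
\]
\end{itemize}
\end{theo}

\noindent The second ingredient expands $\Delta_x$ in terms of $\xi_x$.

\begin{prop}\label{expand}
Put $\theta_x:=a_x+\xi_x^2-1$ and define $e_x$ by
\[
\Delta_x=\si_x\xi_x+\sqrt h\,(\theta_x+e_x).
\]
As $h\to0$, we have $\|\Delta_x-\si_x\xi_x\|_6\to0$ for almost every $x$, and
$\int\|\chi_xe_x\|_{6/5}\,dx\to0$.
\end{prop}

\noindent The term $\theta_x$ produces a bias. The third ingredient shows that this bias is
exactly the stochastic integral subtracted in Theorem \ref{brown}(ii). It is a version of
\cite[Proposition 2.2]{CLP23} that needs only one derivative.

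\begin{prop}\label{cancel}
Let $f\in C^1(\R)$, where $f'$ has polynomial growth and $f'(0)=0$. For $\ell\geq0$ put
\[
\mu(\ell):=\E\big[f'(2\sqrt\ell N)\big],\qquad
\kappa(\ell):=\E\big[(N^2-1)f'(2\sqrt\ell N)\big].
\]
Then, almost surely,
\begin{equation}\label{zero}
\int\big(\mu(L^x)a_x+\kappa(L^x)\big)\,dx=-\int\mu(L^x)\si_x\,dB_x .
\end{equation}
\end{prop}

\begin{proof}
The functions $\mu$ and $\kappa$ are continuous on $[0,\infty)$ and vanish at $0$.
Differentiating the density of $2\sqrt\ell N$ in $\ell$ shows that $\mu\in C^1(0,\infty)$ and
$2\ell\mu'(\ell)=\kappa(\ell)$. Let $G$ be a primitive of $\mu$. For $\ep>0$, It\^o's formula
gives
\[
G(L^n+\ep)-G(L^{-n}+\ep)=\int_{-n}^n\mu(L^x+\ep)\,dL^x
+\int_{-n}^n\frac{L^x}{L^x+\ep}\,\kappa(L^x+\ep)\,dx .
\]
Let $\ep\to0$. By dominated convergence for stochastic and ordinary integrals,
\[
G(L^n)-G(L^{-n})=\int_{-n}^n\mu(L^x)\,dL^x+\int_{-n}^n\kappa(L^x)\,dx .
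\]
Since $L$ has compact support, letting $n\to\infty$ and using \eqref{sem} yields \eqref{zero}.
\end{proof}

\begin{ex}\rm
The Hermite polynomials $H_2(z)=z^2-1$ and $H_3(z)=z^3-3z$ satisfy $c(H_q)=0$ and
$\Gamma(H_q)=2q!/(q+1)$. For $f(y)=y^2$ we get $V(f)=4$, and the conditional variance in
\eqref{CLT} is $\frac43\int\si_x^4\,dx=\frac{64}3\int(L^x)^2\,dx$. For $f(y)=y^3$ we get
$V(f)=0$, and the variance is $3\int\si_x^6\,dx=192\int(L^x)^3\,dx$. These are cases (i) and
(ii) of Theorem \ref{powers}. \qed
\end{ex}

\section{Proofs}\label{sec3}

\subsection{Preliminary results}

We first collect some classical bounds, with the convention $\chi_x/\si_x=0$ on $\{L^x=0\}$.

\begin{lem}
For $p\geq1$ and $x\leq y\leq x+1$,
\begin{gather}
\|L^x\|_p\leq C_p,\qquad\|L^y-L^x\|_p\leq C_p(y-x)^{1/2},\qquad
\|\si_y-\si_x\|_p\leq C_p(y-x)^{1/4},\label{mom}\\
\PP(L^x>0)\leq e^{-x^2/2},\qquad\|\chi_x/\si_x\|_{3/2}\leq Ce^{-x^2/3},\label{small}\\
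\PP(L^x=0<L^{x+h})\leq Che^{-x^2/4}.\label{edge}
\end{gather}
\end{lem}

\begin{proof}
By L\'evy's theorem, the local time process of $W$ at $0$ has the law of the running maximum.
The strong Markov property at the hitting time of $x$ therefore gives
\[
L^x\eqschw(\max W-|x|)^+\eqschw(|N|-|x|)^+ .
\]
In particular, on $(0,\infty)$ the law of $L^x$ has a density bounded by
$e^{-x^2/2}e^{-\ell^2/2}$. This proves the first bound in \eqref{mom} and, since $\ell^{-3/4}$
is integrable at $0$, both bounds in \eqref{small}.

The event $\{L^x>0\}$ is contained in $\{\min W<x<\max W\}$ and has the same probability, so
the two coincide almost surely. Thus $L^x=0<L^{x+h}$ forces $x\leq\min W<x+h$ almost surely,
and \eqref{edge} follows from $\min W\eqschw-|N|$.

By Tanaka's formula, $L^y-L^x$ differs by at most $4(y-x)$ from
$2\int_0^11_{(x,y]}(W_s)\,dW_s$, whose quadratic variation is $4\int_x^yL^u\,du$. Burkholder's
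inequality gives the second bound in \eqref{mom}. The third follows from
$|\si_y-\si_x|^2\leq4|L^y-L^x|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{expand}]
For predictable $H$, the inequalities of Burkholder and Minkowski give
\begin{equation}\label{BDG}
\Big\|\int_x^yH_u\,dB_u\Big\|_6\leq C(y-x)^{1/2}\sup_{x\leq u\leq y}\|H_u\|_6 .
\end{equation}
Fix $x$ and put $\alpha_h(x):=\int_x^{x+h}\|a_u\|_6\,du$. By \eqref{drift} we have
$\int\alpha_h(x)\,dx\leq Ch$, and $\alpha_h(x)=O(h)$ for almost every $x$ by Lebesgue's
differentiation theorem. For $u\in[x,x+h]$ let
\[
D_u:=L^u-L^x-\si_x(B_u-B_x),\qquad Y_u:=\si_u-\si_x-2(B_u-B_x).
\]
By \eqref{sem}, $D_u=\int_x^ua_s\,ds+\int_x^u(\si_s-\si_x)\,dB_s$. Hence \eqref{mom} and
\eqref{BDG} yield
\begin{equation}\label{D}
\|D_u\|_6\leq\alpha_h(x)+Ch^{3/4}.
\end{equation}
Since $\Delta_x-\si_x\xi_x=h^{-1/2}D_{x+h}$, this proves the first assertion.

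Next, $\xi_x^2-1=2h^{-1}\int_x^{x+h}(B_u-B_x)\,dB_u$, so that
\begin{equation}\label{e}
e_x=\frac1h\int_x^{x+h}(a_u-a_x)\,du+\frac1h\int_x^{x+h}Y_u\,dB_u .
\end{equation}
The $L^{6/5}(\PP)$ norm of the first term, integrated in $x$, is at most
$\sup_{0\leq s\leq h}\int\|a_{x+s}-a_x\|_{6/5}\,dx$. This tends to $0$ by \eqref{drift} and
the continuity of translations in $L^1(\R;L^{6/5}(\PP))$.

For the second term, $\si_u^2-\si_x^2=4(L^u-L^x)$ gives the key identity
\[
(\si_u+\si_x)\,Y_u=4D_u-2(\si_u-\si_x)(B_u-B_x).
\]
As $\si_u\geq0$, we deduce from \eqref{D} and \eqref{mom} that
$\|\si_xY_u\|_6\leq C(\alpha_h(x)+h^{3/4})$. H\"older's inequality, \eqref{small} and
\eqref{BDG} now show that
\begin{align*}
\Big\|\frac{\chi_x}h\int_x^{x+h}Y_u\,dB_u\Big\|_{6/5}
&\leq\Big\|\frac{\chi_x}{\si_x}\Big\|_{3/2}\,
\Big\|\frac1h\int_x^{x+h}\si_xY_u\,dB_u\Big\|_6\\
&\leq Ce^{-x^2/3}\big(h^{-1/2}\alpha_h(x)+h^{1/4}\big).
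\end{align*}
The integral of the right side in $x$ is $O(h^{1/4})$.
\end{proof}

\subsection{Law of large numbers}

Since $\xi_x$ has law $\gamma$ and is independent of $\f_x$, every kernel satisfies
\begin{equation}\label{iso}
\E\int|\Phi_x(\xi_x)|^p\,dx=\|\Phi\|_{\LL^p}^p .
\end{equation}
Both parts of Theorem \ref{brown} rest on the following inequality.

\begin{lem}\label{orth}
If $\Phi\in\LL^1\cap\LL^2$ is centred, then $\E[S_h(\Phi)^2]\leq2\|\Phi\|_{\LL^2}^2$.
\end{lem}

\begin{proof}
By Fatou's lemma we may assume that $\Phi_x=0$ for large $|x|$. Put $X_x:=\Phi_x(\xi_x)$. If
$y\geq x+h$, then $X_x$ is $\f_y$-measurable and $\E[X_y|\f_y]=0$, so $\E[X_xX_y]=0$.
Therefore
\[
\E[S_h(\Phi)^2]\leq\frac1h\iint_{|x-y|<h}\frac{\E[X_x^2]+\E[X_y^2]}2\,dx\,dy
=2\|\Phi\|_{\LL^2}^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{brown}(i)]
If $\Phi$ is bounded and vanishes for large $|x|$, the difference of the two integrals is
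$\sqrt h\,S_h(\Phi-\gamma(\Phi))$, which tends to $0$ in $L^2(\PP)$ by Lemma \ref{orth}. Such
kernels are dense in $\LL^1$. By \eqref{iso}, both integrals are linear maps from $\LL^1$ to
$L^1(\PP)$ of norm at most $1$, so the convergence extends to $\LL^1$.
\end{proof}

\subsection{Stable central limit theorem}

We prove Theorem \ref{brown}(ii). Since $\Phi$ may be replaced by $\lambda\Phi$, it suffices
to show that
\begin{equation}\label{goal}
\E\big[Fe^{iT_h(\Phi)}\big]\to\E\big[Fe^{-\Sigma(\Phi)/2}\big]
\qquad\text{for all bounded $\f$-measurable $F$.}
\end{equation}
We use the central limit theorem for $1$-dependent sequences (\cite{HR48},
\cite[Theorem 6.4.2]{BD91}): if $(X_k)$ is strictly stationary, centred, square integrable and
$1$-dependent, then $n^{-1/2}\sum_{k=0}^{n-1}X_k\schw\mathcal N(0,\E[X_0^2]+2\E[X_0X_1])$.

\subsubsection{Central limit theorem for step kernels}

A \emph{step kernel} is a deterministic kernel $\Phi_x=\sum_{j=1}^m1_{(t_{j-1},t_j]}(x)\,g_j$
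with $t_0<\dots<t_m$, $g_j\in L^2(\gamma)$ and $\gamma(g_j)=0$. We claim that
\begin{equation}\label{step}
S_h(\Phi)\schw\mathcal N\Big(0,\int\Gamma(\Phi_x)\,dx\Big).
\end{equation}
Shorten the $j$th interval to $(t_{j-1},t_{j-1}+n_jh]$, where
$n_j:=\lfloor(t_j-t_{j-1})/h\rfloor-1$. By Lemma \ref{orth}, this changes $S_h(\Phi)$ by
$O(\sqrt h)$ in $L^2(\PP)$. The contributions of the $m$ intervals are now independent, and by
scaling the $j$th has the law of
\[
\sqrt h\sum_{k=0}^{n_j-1}X_k,\qquad X_k:=\int_k^{k+1}g_j(B_{s+1}-B_s)\,ds .
\]
The sequence $(X_k)$ is stationary and $1$-dependent, with
$\E[X_0^2]+2\E[X_0X_1]=\Gamma(g_j)$. Since $hn_j\to t_j-t_{j-1}$, we obtain \eqref{step}.

\subsubsection{Stability of the convergence}

We prove \eqref{goal} for a step kernel $\Phi$. Conditioning on $B$, we may assume that $F$ is
$\si(B)$-measurable. By linearity and density in $L^1(\si(B))$, we may then take
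$F=\exp(i\int b_x\,dB_x)$, where $b$ is a deterministic step function with compact support.
Almost surely,
\[
S_h(1_{(s,t]}\,\id)=\frac1h\int_t^{t+h}B_x\,dx-\frac1h\int_s^{s+h}B_x\,dx\to B_t-B_s .
\]
Hence the step kernel $\Psi_x:=\Phi_x+(b_x-c(\Phi_x))\,\id$ satisfies
$S_h(\Psi)=T_h(\Phi)+\int b_x\,dB_x+o(1)$. By \eqref{Gamma} we have
$\Gamma(\Psi_x)=\Gamma(\Phi_x)-c(\Phi_x)^2+b_x^2$. Applying \eqref{step} to $\Psi$ gives
\[
\E\big[Fe^{iT_h(\Phi)}\big]\to\exp\Big(-\frac12\Sigma(\Phi)-\frac12\int b_x^2\,dx\Big)
=\E\big[Fe^{-\Sigma(\Phi)/2}\big].
\]

\subsubsection{General kernels}

Suppose first that $\Phi$ is a finite sum of kernels $1_A1_{(s,t]}(x)g(z)$ with $A\in\f_s$,
$g\in L^2(\gamma)$ and $\gamma(g)=0$. The events $A$ generate a finite partition of $\Omega$.
On each atom $E$ of this partition, $\Phi$ agrees with a step kernel $\Phi^E$, and we have
$T_h(\Phi)=T_h(\Phi^E)$ and $\Sigma(\Phi)=\Sigma(\Phi^E)$ there. Applying \eqref{goal} to
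$\Phi^E$ and $F1_E$, and summing over $E$, proves \eqref{goal} for $\Phi$.

These finite sums are dense among the centred kernels in $\LL^2$, because the sets
$(s,t]\times A$ generate the predictable $\si$-field. By Lemma \ref{orth}, the It\^o isometry
and the Cauchy--Schwarz inequality,
\begin{align*}
\|T_h(\Phi)-T_h(\Phi')\|_2&\leq C\|\Phi-\Phi'\|_{\LL^2},\\
\|\Sigma(\Phi)-\Sigma(\Phi')\|_1&\leq C\|\Phi-\Phi'\|_{\LL^2}\|\Phi+\Phi'\|_{\LL^2}.
\end{align*}
Thus both sides of \eqref{goal} are continuous in $\Phi$, uniformly in $h$, and \eqref{goal}
holds for every centred $\Phi\in\LL^1\cap\LL^2$. \qed

\subsection{Proof of Theorem \ref{main}}

By \eqref{mom}, the variables $\Delta_x$ and $\si_x\xi_x$ are bounded in every $L^p(\PP)$,
uniformly in $x$ and $h$. For a continuous function $\varphi$ with polynomial growth, put
\[
\delta_x(\varphi):=\sup\big\{|\varphi(y)-\varphi(\si_x\xi_x)|:\
y\text{ between }\si_x\xi_x\text{ and }\Delta_x\big\}.
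\]
This variable is also uniformly bounded in every $L^p(\PP)$. For almost every $x$ it tends to
$0$ in probability, by Proposition \ref{expand} and the local uniform continuity of $\varphi$.
Hence
\begin{equation}\label{osc}
\|\delta_x(\varphi)\|_6\leq C,\qquad\text{and}\qquad
\|\delta_x(\varphi)\|_6\to0\ \text{ for almost every }x .
\end{equation}
On $\{L^x=0\}$ we have $f(\si_x\xi_x)=0$, and also $f(\Delta_x)=0$ unless $L^{x+h}>0$. By
H\"older's inequality and \eqref{edge}, this set contributes only
\begin{equation}\label{outside}
\E\int(1-\chi_x)|f(\Delta_x)|\,dx
\leq\int\|f(\Delta_x)\|_3\,\PP(L^x=0<L^{x+h})^{2/3}\,dx\leq Ch^{2/3}.
\end{equation}

\medskip\noindent
(a) \textit{Proof of \eqref{LLN}.} By \eqref{outside}, \eqref{osc}, \eqref{small} and
dominated convergence,
\[
\E\Big|V(f)^h-\int f(\si_x\xi_x)\,dx\Big|
\leq Ch^{2/3}+\int\|\chi_x\|_{6/5}\,\|\delta_x(f)\|_6\,dx\to0 .
\]
The kernel $f(\si_xz)$ vanishes on $\{L^x=0\}$, so it belongs to $\LL^1\cap\LL^2$ by
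\eqref{mom}, \eqref{small} and the Cauchy--Schwarz inequality. Theorem \ref{brown}(i) now
gives \eqref{LLN}.

\medskip\noindent
(b) \textit{Proof of \eqref{CLT}.} For $g(z)=f(uz)$ we have $\Gamma(g)=v_u^2$ and, by Gaussian
integration by parts, $c(g)=u\rho_u(f')$. Adding a linear function to $f$ therefore does not
change the limit in \eqref{CLT}, by \eqref{Gamma}. It does not change $U(f)^h$ either, because
$\int\Delta_x\,dx=0$ and $\rho_u(\id)=0$. So we may assume that $f'(0)=0$. Define
\[
\Phi_x(z):=f(\si_xz)-\rho_{\si_x}(f),\qquad\Theta_x(z):=f'(\si_xz)\,(a_x+z^2-1).
\]
Both kernels vanish on $\{L^x=0\}$. As in (a), the centred kernel $\Phi$ belongs to
$\LL^1\cap\LL^2$, and by \eqref{drift} we also have $\Theta\in\LL^1$.

The mean value theorem and the definition of $e_x$ give
\[
\big|h^{-1/2}\big(f(\Delta_x)-f(\si_x\xi_x)\big)-\Theta_x(\xi_x)\big|
\leq\delta_x(f')\,|\theta_x|+\big(|f'(\si_x\xi_x)|+\delta_x(f')\big)|e_x| .
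\]
We use this bound on $\{L^x>0\}$ and \eqref{outside} on the complement. By H\"older's
inequality,
\begin{multline*}
\E\Big|U(f)^h-S_h(\Phi)-\int\Theta_x(\xi_x)\,dx\Big|\\
\leq Ch^{1/6}+\int\|\delta_x(f')\|_6\,\|\chi_x\theta_x\|_{6/5}\,dx
+C\int\|\chi_xe_x\|_{6/5}\,dx .
\end{multline*}
The last integral tends to $0$ by Proposition \ref{expand}. So does the one before it, by
\eqref{osc} and dominated convergence, since
$\|\chi_x\theta_x\|_{6/5}\leq\|a_x\|_{6/5}+C\,\PP(L^x>0)^{5/6}$ and this bound is integrable.

Finally, $\gamma(\Theta_x)=\mu(L^x)a_x+\kappa(L^x)$ and $c(\Phi_x)=\mu(L^x)\si_x$. Theorem
\ref{brown}(i) and Proposition \ref{cancel} show that
\[
\int\Theta_x(\xi_x)\,dx\toop\int\gamma(\Theta_x)\,dx=-\int c(\Phi_x)\,dB_x .
\]
Thus $U(f)^h-T_h(\Phi)\toop0$, and Theorem \ref{brown}(ii) yields
\[
U(f)^h\stab\sqrt{\Sigma(\Phi)}\,Z,\qquad
\Sigma(\Phi)=\int\big(v_{\si_x}^2-\si_x^2\rho_{\si_x}^2(f')\big)\,dx .
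\]
This is \eqref{CLT}. \qed

\end{document}
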